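\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bc}{\mathbf c}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp $L^p$-boundedness of pseudo differential operators]{Sharp $L^p$-boundedness of pseudo differential operators on Riemannian symmetric spaces of noncompact type of arbitrary rank}
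\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L^p$ bounds, $1<p<\infty$, for pseudo differential operators on every Riemannian symmetric space of noncompact type. The symbol has smoothness $s$ in the spectral variable and $\beta$ in the space variable. Our conditions on $(s,\beta)$ are necessary and sufficient when $p\le2$, and also when $p>2$ and $\beta\ge \mathrm{rank}/p$. On real hyperbolic spaces, recent local smoothing estimates allow us to decide all cases. We also prove a sharp Calder\'on--Vaillancourt theorem in arbitrary rank.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

On $\R^n$, a symbol $a(x,\xi)$ of order zero defines an operator which is bounded on $L^p$ for $1<p<\infty$. Only finitely many derivatives of $a$ are needed, and finding the precise amount is a classical problem; see \cite{CM,Mi}. We study this problem on a Riemannian symmetric space $\X=G/K$ of noncompact type, of dimension $d$ and rank $l$. The standard notation is recalled in Section \ref{sec:pre}. For $1<p<\infty$ we put
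\[
v=\Big|\frac1p-\frac12\Big|,\qquad p_*=\min(p,2),\qquad \rho_p=2v\rho,\qquad S_p=\fa^*+i\conv(W\rho_p),
\]
and we write $\br\lambda=1+|\lambda|$. A bounded $W$-invariant function $m$ on $\fa^*$ defines the multiplier operator
\begin{equation}\label{eq:Tm}
T_mf(x)=\int_{\fa^*}m(\lambda)\,(f*\phi_\lambda)(x)\,|\bc(\lambda)|^{-2}d\lambda ,\qquad f\in C_c^\infty(\X).
\end{equation}
Clerc and Stein \cite{CS} showed that if $T_m$ is bounded on $L^p$ and $p\ne2$, then $m$ extends to a bounded holomorphic function inside $S_p$. After work of Stanton and Tomas \cite{ST} and others, the following sufficient condition was obtained in all ranks.

\begin{theorem}[Anker \cite{An90}]\label{thm:anker}
Let $m$ be $W$-invariant and holomorphic inside $S_p$. Suppose that for $|\alpha|\le[dv]+1$ the derivative $\partial^\alpha m$ extends continuously to $S_p$ and is $O(\br\lambda^{-|\alpha|})$. Then $T_m$ is bounded on $L^p(\X)$.
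\end{theorem}

For refinements in rank one see \cite{Io,Wr}. If now $\sigma(x,\lambda)$ is bounded and $W$-invariant in $\lambda$, the associated pseudo differential operator ($\Psi$DO) is
\[
\Psi_\sigma f(x)=\int_{\fa^*}\int_K\sigma(x,\lambda)\widetilde f(\lambda,k)e^{-(i\lambda+\rho)H(x^{-1}k)}|\bc(\lambda)|^{-2}dk\,d\lambda=T_{\sigma(x,\cdot)}f(x),
\]
where $\widetilde f$ is the Helgason Fourier transform.

\begin{theorem}[Pusti and Rana \cite{PR}]\label{thm:PR}
Let $l=1$ and $p\neq2$. Let $\sigma$ be smooth, and even and holomorphic in $\lambda$ inside $S_p$. Suppose that $|\partial_u^k\partial_\lambda^j\sigma(ga_u,\lambda)|\le C\br\lambda^{-j}$ for $k\le2$, $j\le[\frac{d+1}2]+1$, $g\in G$, $u\in\R$ and $\lambda\in S_p$, where $u\mapsto a_u$ parametrizes $\exp\fa$. Then $\Psi_\sigma$ is bounded on $L^p(\X)$.
\end{theorem}

There are analogues on homogeneous trees \cite{RRa} and on line bundles over the upper half plane \cite{RRu}. Operators $\sigma(x,L)$ on doubling spaces are treated in \cite{BF}. Pusti and Rana ask for an $L^p$ theorem in higher rank, and for an $L^2$ theorem without holomorphy. We answer both questions and determine how much smoothness is needed.

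Let $\Delta_\xi m(\lambda)=m(\lambda+\xi)-m(\lambda)$. For $s>0$, let $\cH^s_p$ be the space of continuous $W$-invariant functions on $S_p$, holomorphic in the interior if $p\ne2$, such that
\begin{equation}\label{eq:Hs}
|m(\lambda)|\le C,\qquad \big|\Delta_\xi^{[s]+1}m(\lambda)\big|\le C\big(|\xi|/\br\lambda\big)^{s}\qquad(\lambda\in S_p,\ \xi\in\fa^*).
\end{equation}
The norm is the least $C$. This is H\"ormander's condition in the H\"older--Zygmund scale. For integer $s$ it follows from $|\partial^\alpha m|\le C\br\lambda^{-|\alpha|}$, $|\alpha|\le s$.

Let $E$ be a Banach space and $\beta>0$. Identify $\mathfrak p$ isometrically with $\R^d$. The H\"older--Zygmund space $\Lambda^\beta(\X;E)$ consists of the maps $\sigma:\X\to E$ for which there is a constant $C$ with two properties. First, $\|\sigma(x)\|_E\le C$ for all $x$. Second, for each $g\in G$ and each cube $I\subset[-1,1]^d$ there is an $E$-valued polynomial $P$ of degree at most $[\beta]$ with
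\begin{equation}\label{eq:Lb}
\|\sigma(g\exp Y)-P(Y)\|_E\le C\,\mathrm{side}(I)^\beta\qquad(Y\in I).
\end{equation}
For $\beta<1$ this is ordinary H\"older continuity. For integer $\beta$ it follows from uniform bounds on the $Y$-derivatives of order at most $\beta$. Finally, put
\[
\kappa=\begin{cases} l/2,&p\le2,\\ l/p,&p>2,\ l\ge2,\\ \frac12\max\{0,\,1-(d+1)v\},&p>2,\ l=1.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\X$ have any rank, let $1<p<\infty$ and $s,\beta>0$. Assume that
\begin{gather}
s>\max\{dv,\ l/p_*\},\label{eq:c1}\\
s+\beta>dv+\kappa.\label{eq:c2}
\end{gather}
Then $\|\Psi_\sigma f\|_{p}\le C\|\sigma\|_{\Lambda^\beta(\X;\cH^s_p)}\|f\|_{p}$ for all $\sigma\in\Lambda^\beta(\X;\cH^s_p)$ and $f\in C_c^\infty(\X)$.
\end{theorem}

\begin{theorem}\label{thm:nec}
Suppose that $\Psi_\sigma$ is bounded on $L^p(\X)$ for every $\sigma\in\Lambda^\beta(\X;\cH^s_p)$. Then \eqref{eq:c1} holds. If $p\le2$, then \eqref{eq:c2} holds as well.
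\end{theorem}

Thus for $p\le2$ all the admissible pairs $(s,\beta)$ are found, borderline cases included. If $\beta\ge\kappa$, then \eqref{eq:c1} implies \eqref{eq:c2}, so \eqref{eq:c1} is necessary and sufficient. For $p>2$ this covers $\beta\ge l/p$, and it covers every $\beta>0$ when $l=1$ and $p\ge\frac{2(d+1)}{d-1}$. Taking $l=1$, $s=[dv]+1$ and $\beta=\frac12$, we find that Anker's number of derivatives is enough in rank one.

\begin{corollary}\label{cor}
Let $l=1$ and $1<p<\infty$. Let $\sigma(x,\cdot)$ be even, and holomorphic inside $S_p$ if $p\neq 2$. Suppose that for $j\le[dv]+1$ the functions $\br\lambda^{j}\partial_\lambda^j\sigma(x,\lambda)$ are continuous and bounded on $\X\times S_p$, and $\frac12$-H\"older in $x$ uniformly in $\lambda$. Then $\Psi_\sigma$ is bounded on $L^p(\X)$.
\end{corollary}

On real hyperbolic spaces the remaining cases can be decided too. The next theorem is the only one which depends on recent preprints. It uses the Euclidean local smoothing estimate (\cite{GWZ} for $d=2$, \cite{OA} for $d\geq3$) and its hyperbolic version \cite{WY}. They are stated in Section \ref{sec:hyp}.

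\begin{theorem}\label{thm:hyp}
Let $\X$ be a real hyperbolic space, $p>2$ and $\beta>0$. Then all symbols in $\Lambda^\beta(\X;\cH^s_p)$ give bounded operators on $L^p(\X)$ if and only if $s>\max\{dv,\frac12\}$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The symbols of Theorem \ref{thm:PR} have $s=[\frac{d+1}2]+1$ and $\beta=1$. With that $s$, any $\beta>0$ suffices. For $p$ near $2$, Corollary \ref{cor} needs one $\lambda$-derivative in every dimension.
\item The term $dv$ in \eqref{eq:c1} is already needed for multipliers. The term $l/p_*$ comes from the dependence on $x$, and no smoothness in $x$ removes it. So the derivative count of Theorem \ref{thm:anker} does not carry over to $\Psi$DOs in general.
\end{enumerate}
\end{remark}

For $p=2$, Theorem \ref{thm:main} requires only $s>l/2$ and $\beta>0$, on the real space $\fa^*$. The decay of the $\lambda$-derivatives can be dropped in exchange for smoothness in $x$. Let $\cZ^s$ be defined like $\cH_2^s$, but with $\br\lambda$ replaced by $1$ in \eqref{eq:Hs}.

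\begin{theorem}\label{thm:CV}
In any rank, all symbols in $\Lambda^\beta(\X;\cZ^s)$ give bounded operators on $L^2(\X)$ if and only if $s>l/2$ and $\beta>l/2$.
\end{theorem}

In particular, bounded mixed derivatives up to order $[l/2]+1$ in each variable suffice. This Calder\'on--Vaillancourt theorem was obtained in \cite{PR} for complex $G$ and $K$-biinvariant symbols and functions.

The proof freezes $x$ on sets of diameter $\delta$ and cuts the kernel at distance $\delta$. The near part is a multiplier operator on each set. The far part is dominated by a square function which does not depend on the symbol (Proposition \ref{prop:G}). The use of Euclidean supports to localize kernels comes from \cite{CGT,An90}. Expanding the multiplier and applying the Cauchy--Schwarz inequality is a standard device for maximal operators \cite{Ca}, and it was combined with restriction estimates in \cite{Ch,Se}. Windowed Fourier transforms appear in Hwang's proof \cite{Hw} of the Euclidean Calder\'on--Vaillancourt theorem. The additional point here is a $W$-invariant expansion which preserves supports and matches the exponential volume growth without loss.

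Section \ref{sec:pre} collects the background, and Section \ref{sec:dec} decomposes $\Psi_\sigma$. Theorems \ref{thm:main} and \ref{thm:hyp} are proved in Sections \ref{sec:loc} and \ref{sec:glo}. Section \ref{sec:L2} proves the sufficiency in Theorem \ref{thm:CV}. All the necessity statements are proved in Section \ref{sec:nec}.

\section{\textbf{Preliminaries}}\label{sec:pre}

Our references for this section are \cite{GV,He}. The group $G$ is connected and semisimple with finite centre, and $K$ is a maximal compact subgroup. Let $\mathfrak g=\mathfrak k+\mathfrak p$ be the Cartan decomposition, $\fa\subset\mathfrak p$ a maximal abelian subspace, $W$ the Weyl group, $\fa^+$ a positive chamber, and $\rho$ the half sum of the positive roots with multiplicities. Functions on $\X$ are viewed as functions on $G$. We write $o=eK$ and denote the Laplace--Beltrami operator by $\cL$.

Define $H(x)$, $A(x)\in\fa$ and $x^+\in\overline{\fa^+}$ by
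\[
x\in K\exp (H(x))N,\qquad x\in N\exp(A(x))K,\qquad x\in K\exp(x^+)K .
\]
In the coordinates $x=n\exp H$ the measure on $\X$ is $e^{-2\rho(H)}dn\,dH$. We have $|(gxg')^+-x^+|\le|g^+|+|g'^+|$. For $H\in\fa$, let $H^+$ be its conjugate in $\overline{\fa^+}$, so that $\rho(H^+)=\max_w\rho(wH)$. Open balls in $\X$ are written $B(x,a)$, and $B_a$ is the closed ball about $0$ in $\fa$.

The parameters $\delta,r,\mu,R$ always range over powers of $2$. Constants implied by $\lesssim$ never depend on them.

\subsection{Volume growth}
The Cartan integration formula gives
\begin{equation}\label{eq:vol}
a^d\lesssim|B(o,a)|\lesssim a^de^{2|\rho|a},\qquad \big|\{x:x^+\in\conv(WH)+B_a\}\big|\le C_ae^{2\rho(H^+)} .
\end{equation}
For the last bound, note that the Cartan density is $O(e^{2\rho})$. The set $\conv(WH)+B_a$ lies in $H^++H_a-\Gamma$, where $H_a$ depends only on $a$ and $\Gamma$ is the cone spanned by the positive roots. The function $e^{-2\rho}$ is integrable on $\Gamma$.

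\subsection{Fourier transform}
Let $\phi_\lambda(x)=\int_Ke^{-(i\lambda+\rho)H(x^{-1}k)}dk$, and normalize $d\lambda$ so that $T_1$ is the identity. The convolution kernel of $T_m$ is $k_m=\int m(\lambda)\phi_\lambda|\bc(\lambda)|^{-2}d\lambda$. On $\fa$ we use $\cF h(\lambda)=\int h(H)e^{-i\lambda(H)}dH$. We say that $m$ has \emph{type} $\Omega$ if $\cF^{-1}m$ is supported in $\Omega$. Type $r$ means type $B_r$. We need the following facts.
\begin{enumerate}
\item[(F1)] On $\fa^*$ we have $|\bc(\lambda)|^{-2}\lesssim\br\lambda^{d-l}$, and $\|k_m\|_2^2=\int|m|^2|\bc|^{-2}d\lambda$. If $m$ takes values in a Hilbert space $E$, then $T_m:L^2(\X)\to L^2(\X;E)$ and the corresponding operator $L^2(\X;E)\to L^2(\X)$ have norm at most $\sup\|m\|_E$.
\item[(F2)] If $m$ has type $\Omega$, with $\Omega$ compact, convex and $W$-invariant, then $k_m$ is supported in $\{x:x^+\in\Omega\}$. This is the support theorem for the Abel transform \cite{An90,An91}. It extends to distributions by mollification.
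\item[(F3)] For $f\in C_c^\infty(\X)$, $\sup_x|f*\phi_\lambda(x)|$ decreases rapidly in $\lambda$. Hence bounded pointwise convergence of symbols implies pointwise convergence of $\Psi_\sigma f$. This justifies all the expansions below.
\item[(F4)] If $h,u\in C_c^\infty(\fa)$ and $h$ is $W$-invariant, then $T_{\cF h}[e^{\rho(A)}u(A)]=e^{\rho(A)}(h*u)(A)$.
\end{enumerate}

Put $q_0=\frac{2(d+1)}{d-1}$ if $l=1$, and $q_0=\infty$ otherwise.

\begin{lemma}\label{lem:cluster}
Let $q_0\le q\le\infty$ and $\nu_q=d(\frac12-\frac1q)-\frac l2\ge0$. For bounded $W$-invariant $b$,
\[
\|T_b\|_{2\to q}^2\lesssim\int_{\fa^*}\br\lambda^{2\nu_q}\sup_{|\lambda'-\lambda|\le1}|b(\lambda')|^2\,d\lambda .
\]
\end{lemma}

\begin{proof}
For $q=\infty$ this follows from (F1). Let $l=1$. By Sogge's theorem \cite{So}, on a compact $d$-manifold the spectral projection of $\sqrt{-\cL}$ onto $[j,j+1]$ has $L^2\to L^q$ norm $O(\br j^{\nu_q})$. Fix a compact quotient manifold of $\X$ \cite{Bo}. Take a Schwartz function $\theta\ge0$, with $\theta\ge1$ on $[0,1]$, whose type is much smaller than the injectivity radius. Put $b_j(\lambda)=\theta(\lambda-j)+\theta(-\lambda-j)$. On the quotient, $b_j(\sqrt{-\cL-|\rho|^2})$ has norm $O(\br j^{\nu_q})$, and by (F2) it agrees with $T_{b_j}$ on small balls. Summing over balls gives $\|T_{b_j}\|_{2\to q}\lesssim\br j^{\nu_q}$. Now split $b$ into the pieces $j\le|\lambda|<j+1$, factor $b_j$ out of each, and use the Cauchy--Schwarz inequality and Plancherel's theorem.
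\end{proof}

\subsection{Spherical function}
The next two facts are needed only for a counterexample. Harish-Chandra's expansion, with Gangolli's bound on its coefficients \cite[Ch.~IV]{He}, gives for regular $\lambda\in\fa^*$ and $H\in\fa^+$
\begin{equation}\label{eq:HC}
\phi_\lambda(\exp H)|\bc(\lambda)|^{-2}=e^{-\rho(H)}\sum_{w\in W}\bc(-w\lambda)^{-1}e^{i(w\lambda)(H)}\big(1+\mathcal E(w\lambda,H)\big).
\end{equation}
Here $\sup_\lambda|\mathcal E(\lambda,H)|\to0$ as the distance from $H$ to the walls tends to infinity. By the Gindikin--Karpelevich and Stirling formulas, the limit
\begin{equation}\label{eq:cinf}
\bc_\infty(\lambda)=\lim_{\mu\to\infty}\mu^{-(d-l)/2}\bc(-\mu\lambda)^{-1}
\end{equation}
exists and is nonzero for regular $\lambda\in\fa^*$.

\section{\textbf{Decomposition of the $\Psi$DO}}\label{sec:dec}

\subsection{The space variable}
For $0<t\le1$, choose a maximal $t$-separated set $Z\subset\X$ and a Borel partition $\{X_z\}_{z\in Z}$ of $\X$ with $B(z,t/2)\subset X_z\subset B(z,t)$. We call the $X_z$ \emph{$t$-cells}.

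Let $\delta\le1$. A \emph{$\delta$-step symbol} is one which is constant in $x$ on each member $Q$ of a countable Borel partition of $\X$. We require that $\operatorname{diam}Q\le\delta$ and that each ball of radius $\delta$ meets at most $C_\X$ members, where $C_\X$ is a large fixed constant. The open $\delta$-neighbourhoods $Q^*$ then have bounded overlap.

\begin{lemma}\label{lem:step}
If $\|\sigma\|_{\Lambda^\beta(\X;E)}\le1$, then
\[
\sigma(x)=\sum_{\delta\le1}\ \sum_{|\gamma|\le[\beta]}\delta^\beta a_{\delta,\gamma}(x)\,\tau_{\delta,\gamma}(x),
\]
where the scalar functions $a_{\delta,\gamma}$ are uniformly bounded and $\tau_{\delta,\gamma}$ is a $\delta$-step symbol with $\|\tau_{\delta,\gamma}(x)\|_E\le1$.
\end{lemma}

\begin{proof}
Take the $1$-cells $X_z$, and choose $g_z\in G$ with $g_zo=z$. Let $c$ be a small fixed power of $2$. As $I$ runs over the dyadic cubes of side $c\delta$ in $[-1,1)^d$, the sets $Q=X_z\cap g_z\exp(I)o$ form a partition of the required kind. On $Q$ let $\sigma_\delta$ be the polynomial given by \eqref{eq:Lb} for $g_z$ and $I$. Then $\sigma=\sigma_1+\sum_{\delta<1}(\sigma_\delta-\sigma_{2\delta})$. On $Q$, the term of index $\delta$ is a polynomial which is $O(\delta^\beta)$ on all of $I$. Hence its coefficients in the monomials $((Y-Y_I)/c\delta)^\gamma$, with $Y_I$ the centre of $I$, are $O(\delta^\beta)$. Take for $a_{\delta,\gamma}$ a fixed multiple of these monomials.
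\end{proof}

So it suffices to prove, for some $\beta'<\beta$, that
\begin{equation}\label{eq:goal}
\|\Psi_\tau\|_{p\to p}\lesssim\delta^{-\beta'}\log(2/\delta)\quad\text{for $\delta$-step symbols with }\|\tau(x,\cdot)\|_E\le1 .
\end{equation}

\subsection{The spectral variable}
Let $M=[s]+1$, and let $\chi$ be a radial Schwartz function on $\fa^*$ of type $\frac12$ with integral $1$. For $\|m\|_{\cH^s_p}\le1$ define
\[
m_{\le r}(\lambda)=m(\lambda)-(-1)^M\int_{\fa^*}\Delta^M_{\xi/r}m(\lambda)\chi(\xi)\,d\xi,\qquad m_r=m_{\le r}-m_{\le r/2}.
\]
The function $m_{\le r}$ is a linear combination of the integrals $\int m(\lambda+j\xi/r)\chi(\xi)d\xi$, $1\le j\le M$. So it is $W$-invariant and of type $r/2$. By \eqref{eq:Hs}, $m_{\le r}\to m$ as $r\to\infty$, and
\begin{equation}\label{eq:mr}
|m_{\le r}(\lambda)|\lesssim1,\qquad|m_r(\lambda)|\lesssim(1+r\br\lambda)^{-s}\qquad(\lambda\in S_p).
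\end{equation}
For a $\delta$-step symbol $\tau$ we apply this at each $x$, and write $\Psi_\tau=\Psi_\tau^{loc}+\Psi_\tau^{glo}$ with
\[
\Psi_\tau^{loc}=\Psi_{\tau_{\le\delta}},\qquad\Psi_\tau^{glo}=\sum_{r>\delta}\Psi_{\tau_r}.
\]

We also need a frequency decomposition of finite type. Fix an integer $N_0>s+d+1$. Let $\varphi_0$ be a radial Schwartz function of type $1/(8N_0)$ with $\varphi_0(0)=1$. Then $\varphi=1-(1-\varphi_0)^{N_0}$ is Schwartz, has type $\frac18$, and equals $1+O(|\lambda|^{N_0})$ near $0$. Given $\mu_0\ge1$, put $\psi_{\mu_0}=e_{\mu_0}=\varphi(\cdot/\mu_0)$. For $\mu>\mu_0$ put
\[
\psi_\mu=\varphi(\cdot/\mu)-\varphi(2\cdot/\mu),\qquad e_\mu=\varphi(\cdot/\mu)+\varphi(2\cdot/\mu).
\]
These functions have type $1/(4\mu)$, and $\sum_{\mu\ge\mu_0}\psi_\mu e_\mu=1$ by telescoping. On $S_p$,
\begin{equation}\label{eq:psi}
|\psi_\mu|+|e_\mu|\lesssim\br{\lambda/\mu}^{-N_0},\qquad|\psi_\mu|\lesssim|\lambda/\mu|^{N_0}\br{\lambda/\mu}^{-2N_0}\quad\text{if }\mu>\mu_0 .
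\end{equation}
By (F1) and (F2), $k_{e_\mu}$ is supported in $B(o,1/\mu)$, and
\begin{equation}\label{eq:ke}
\|k_{e_\mu}\|_\infty\lesssim\mu^d,\qquad\|\nabla k_{e_\mu}\|_1\lesssim\mu,\qquad\|\cL k_{e_\mu}\|_1\lesssim\mu^2 .
\end{equation}

\section{\textbf{Analysis of the local part}}\label{sec:loc}

\begin{theorem}\label{thm:loc}
Let $s>dv$, and let $\tau$ be a $\delta$-step symbol with $\|\tau(x,\cdot)\|_{\cH_p^s}\le1$. Then $\|\Psi_\tau^{loc}\|_{p\to p}\lesssim1$.
\end{theorem}

This rests on the following version of the local part of Anker's theorem, with fractional smoothness.

\begin{lemma}\label{lem:loc}
If $s>dv$, $\|m\|_{\cH_p^s}\le1$ and $\delta\le1$, then $\|T_{m_{\le\delta}}\|_{p\to p}\lesssim1$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:loc} assuming Lemma \ref{lem:loc}}]
Let $m$ be the value of $\tau$ on $Q$. By (F2), $\Psi_\tau^{loc}f=T_{m_{\le\delta}}(1_{Q^*}f)$ on $Q$. Therefore $\|\Psi_\tau^{loc}f\|_p^p\lesssim\sum_Q\|f\|_{L^p(Q^*)}^p\lesssim\|f\|_p^p$.
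\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:loc}}]
Take $\mu_0=1/\delta$. Put $n_{1,\mu}=m_{\le1/\mu}\psi_\mu e_\mu$, and $n_{R,\mu}=m_{R/\mu}\psi_\mu e_\mu$ for $2\le R\le\delta\mu$. Then
\[
m_{\le\delta}=\sum_{R\ge1}n_R,\qquad n_R=\sum_{\mu\ge R/\delta}n_{R,\mu}.
\]
By \eqref{eq:mr} and \eqref{eq:psi}, $|n_{R,\mu}|\lesssim R^{-s}\br{\lambda/\mu}^{-N_0}$. If $\mu>\mu_0$, we also have $|n_{R,\mu}|\lesssim R^{-s}|\lambda/\mu|$. Hence $\|T_{n_R}\|_{2\to2}\lesssim R^{-s}$.

The kernel $k$ of $n_{R,\mu}$ is supported within distance $R/\mu\le1$ of $o$. By (F1), $\|k\|_2+\mu^{-1}\|\nabla k\|_2\lesssim R^{-s}\mu^{d/2}$. The Cauchy--Schwarz inequality then gives $\|k\|_1+\mu^{-1}\|\nabla k\|_1\lesssim R^{d/2-s}$. The same holds for $x\mapsto k(x^{-1})$, which is the kernel of $n_{R,\mu}(-\lambda)$. Let $a=\dist(y,y')$. Then
\[
\int_{\dist(x,y)>2a}|k(y^{-1}x)-k(y'^{-1}x)|\,dx\lesssim R^{d/2-s}\min(1,\mu a),
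\]
and the integral vanishes if $\mu>R/a$. Summing in $\mu$, we see that $T_{n_R}$ satisfies H\"ormander's integral condition with constant $O(R^{d/2-s}\log2R)$.

The kernel of $T_{n_R}$ vanishes at distances greater than $1$. We may therefore work on balls of a fixed radius, which are spaces of homogeneous type. By \cite{CW}, $T_{n_R}$ has weak type $(1,1)$ with constant $O(R^{d/2-s}\log2R)$. Interpolation with $L^2$, and duality, give $\|T_{n_R}\|_{p\to p}\lesssim R^{dv-s}\log2R$. This is summable in $R$.
\end{proof}

\section{\textbf{Analysis of the global part}}\label{sec:glo}

The next theorem, together with Theorem \ref{thm:loc}, gives \eqref{eq:goal} and hence Theorem \ref{thm:main}.

\begin{theorem}\label{thm:glo}
Assume \eqref{eq:c1} and \eqref{eq:c2}. There is $\beta'<\beta$ such that $\|\Psi_\tau^{glo}\|_{p\to p}\lesssim\delta^{-\beta'}\log(2/\delta)$ for all $\delta$-step symbols with $\|\tau(x,\cdot)\|_{\cH_p^s}\le1$.
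\end{theorem}

Fix $r$ and put $t=\min(r,1)$. Using the $t$-cells, define
\[
\|f\|_{(p)}=\Big(\sum_{z\in Z}\|f\|_{L^2(X_z)}^p\Big)^{1/p}.
\]
Replacing $X_z$ by $B(z,Ct)$ gives an equivalent norm. By H\"older's inequality,
\begin{equation}\label{eq:hold}
\|f\|_p\lesssim t^{dv}\|f\|_{(p)}\quad(p\le2),\qquad\|f\|_{(p)}\lesssim t^{dv}\|f\|_p\quad(p\ge2).
\end{equation}
For $1/t\le\mu\le\infty$, let $\cM(r,\mu)$ be the set of $W$-invariant $m$ of type $r$ with $|m(\lambda)|\le\br{\lambda/\mu}^{-N_0}$ on $S_p$. For $\mu=\infty$ the bound is $|m|\le1$.

\begin{proposition}\label{prop:G}
For $\delta\le t$ and $f\in C_c^\infty(\X)$ there is a function $\cG_\delta f\ge0$ on $\X$ with the following properties.
\begin{enumerate}
\item[(a)] $\|\cG_\delta f\|_{(p)}\lesssim(r/t)^{l/p_*}\|f\|_{(p)}$.
\item[(b)] Put $\omega=t\min(\mu,1/\delta)$. For $m\in\cM(r,\mu)$ and every Borel set $Q$, with $\delta$-neighbourhood $Q^*$,
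\[
\|T_mf\|_{L^2(Q)}\lesssim\omega^{l/2}\|\cG_\delta f\|_{L^2(Q^*)} .
\]
\item[(c)] For $\mu<\infty$, $q\ge q_0$ and $z\in Z$,
\[
\Big\|\sup_{m\in\cM(r,\mu)}|T_mf|\Big\|_{L^q(X_z)}\lesssim\mu^{d(\frac12-\frac1q)}\|\cG_tf\|_{L^2(B(z,2t))} .
\]
\end{enumerate}
\end{proposition}

Summing (b) over the sets $Q$ which meet $X_z$, we get, for every $\delta$-step symbol $\tau'$ with values in $\cM(r,\mu)$,
\begin{equation}\label{eq:b}
\|\Psi_{\tau'}f\|_{L^2(X_z)}\lesssim\omega^{l/2}\|\cG_\delta f\|_{L^2(B(z,3t))} .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:glo} assuming Proposition \ref{prop:G}}]
For $r>\delta$ take $\mu_0=1/t$, and put
\[
\tau'_{r,\mu}=(r\mu)^s\tau_r\psi_\mu,\qquad\tau_{r,\mu}=\tau'_{r,\mu}e_\mu\qquad(\mu\ge1/t).
\]
By \eqref{eq:mr} and \eqref{eq:psi}, both are $\delta$-step symbols with values in a fixed multiple of $\cM(r,\mu)$. Moreover
\begin{equation}\label{eq:sum}
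\Psi_\tau^{glo}=\sum_{r>\delta}\ \sum_{\mu\ge1/t}(t\mu)^{-s}(r/t)^{-s}\,\Psi_{\tau_{r,\mu}} .
\end{equation}
We claim that
\begin{equation}\label{eq:piece}
\|\Psi_{\tau_{r,\mu}}\|_{p\to p}\lesssim(t\mu)^{dv}\,\omega^\kappa\,(r/t)^{l/p_*}.
\end{equation}

Let $p\le2$. By \eqref{eq:ke} and Young's inequality, $\|T_{e_\mu}f\|_{L^2(X_z)}\lesssim\mu^{dv}\|f\|_{L^p(B(z,2t))}$. Hence $\|T_{e_\mu}f\|_{(p)}\lesssim\mu^{dv}\|f\|_p$. Since $\Psi_{\tau_{r,\mu}}=\Psi_{\tau'_{r,\mu}}T_{e_\mu}$, the claim follows from \eqref{eq:hold}, \eqref{eq:b} and (a).

Let $p>2$. Put $q=\max(p,q_0)$ and write $\frac1p=\frac{1-\varsigma}2+\frac\varsigma q$. Then $\varsigma(\frac12-\frac1q)=v$ and $(1-\varsigma)\frac l2=\kappa$. H\"older's inequality, \eqref{eq:b} and (c) give
\[
\|\Psi_{\tau_{r,\mu}}f\|_{L^p(X_z)}\lesssim\mu^{dv}\omega^\kappa\,\|\cG_\delta f\|_{L^2(B(z,3t))}^{1-\varsigma}\|\cG_tf\|_{L^2(B(z,3t))}^{\varsigma}.
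\]
Take the $\ell^p$ norm in $z$ and use (a) and \eqref{eq:hold}. This proves \eqref{eq:piece}.

By \eqref{eq:c1} and \eqref{eq:c2} we can choose $\beta'\in[0,\kappa]$ with $\beta'<\beta$ and $s+\beta'>dv+\kappa$. Then $\omega^\kappa\le(t\mu)^{\kappa-\beta'}\delta^{-\beta'}$, so
\[
\|\Psi_\tau^{glo}\|_{p\to p}\lesssim\delta^{-\beta'}\sum_{r>\delta}(r/t)^{l/p_*-s}\sum_{\mu\ge1/t}(t\mu)^{dv+\kappa-\beta'-s}\lesssim\delta^{-\beta'}\log(2/\delta).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:G}}\hfil

\textbf{Step I: Multipliers of finite type.}
Let $b$ be a $W$-invariant function with values in the unit ball of a Hilbert space. Suppose it has type $\Omega$, with $\Omega$ as in (F2). Then $T_bf$ on $X_z$ depends only on the values of $f$ on those $X_{z'}$ with $(z'^{-1}z)^+\in\Omega+B_{3t}$. The balls $B(z',t/2)$ are disjoint and $G$ is unimodular. So for each $z$ there are at most
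\[
\mathcal N=Ct^{-d}\,\big|\{x:x^+\in\Omega+B_{4t}\}\big|
\]
such $z'$, and for each $z'$ there are at most $\mathcal N$ such $z$. By (F1) and the Cauchy--Schwarz inequality, $T_b$ has norm at most $\mathcal N^{1/2}$ for $\|\cdot\|_{(1)}$ and for $\|\cdot\|_{(\infty)}$. Its norm for $\|\cdot\|_{(2)}$ is at most $1$. By interpolation, $\|T_bf\|_{(p)}\le\mathcal N^v\|f\|_{(p)}$. Now \eqref{eq:vol} gives
\begin{align}
\|T_bf\|_{(p)}&\lesssim(1+a)^{d/2}e^{|\rho|a}\|f\|_{(p)}&&\text{if }\Omega=B_{at},\label{eq:p1}\\
\|T_bf\|_{(p)}&\le C_ae^{\rho_p(H^+)}\|f\|_{(p)}&&\text{if }\Omega=\conv(WH)+B_{at},\ |H|\le ar.\label{eq:p2}
\end{align}
Indeed, for $r\le1$ the second bound follows from the first. For $r\geq1$ we have $t=1$, and we use the last estimate in \eqref{eq:vol}.

\medskip
\textbf{Step II: A $W$-invariant expansion.}
Fix $0<\epsilon<\frac12$ with $e^{4\epsilon|\rho|}(1-|W|^{-1})<1$. Take a real radial Schwartz function $\vartheta$ of type $\epsilon$ with $|W|^2\int\vartheta^4=1$. For $\xi\in\fa^*$ and $H\in\fa$ put
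\begin{gather*}
\theta_\xi(\lambda)=\sum_{w\in W}\vartheta(\delta w\lambda-\xi)^2,\qquad\Theta(\lambda)=\int_{\fa^*}\theta_\xi(\lambda)^2d\xi,\\
b_{\xi,H}(\lambda)=\sum_{w\in W}\vartheta(\delta w\lambda-\xi)e^{-i(w\lambda)(H)} .
\end{gather*}
These functions are $W$-invariant. Their types are $2\epsilon\delta$, $4\epsilon\delta$ and $\conv(WH)+B_{\epsilon\delta}$ respectively.

On $\fa^*$ we have $|W|^{-1}\le\Theta\le1$. The lower bound comes from keeping only the diagonal terms, and the upper bound from Minkowski's inequality. Thus $1/\Theta=\sum_{j\ge0}(1-\Theta)^j$, where the $j$th term has type $4j\epsilon t$ and is bounded by $(1-|W|^{-1})^j$. By \eqref{eq:p1} and the choice of $\epsilon$,
\begin{equation}\label{eq:Th}
\|T_{1/\Theta}f\|_{(p)}\lesssim\|f\|_{(p)} .
\end{equation}

For $m\in\cM(r,\mu)$ let $V_m(\xi,\cdot)=\cF^{-1}[\vartheta(\delta\cdot-\xi)m]$, which is supported in $B_{2r}$. Thus
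\[
\vartheta(\delta\lambda-\xi)m(\lambda)=\int V_m(\xi,H)e^{-i\lambda(H)}dH .
\]
Multiply by $\vartheta(\delta\lambda-\xi)$, replace $\lambda$ by $w\lambda$, and sum over $w$. Since $m$ is $W$-invariant, this gives $\theta_\xi m=\int V_m(\xi,H)b_{\xi,H}\,dH$. Now multiply by $\theta_\xi/\Theta$ and integrate in $\xi$. With $u_{\xi,H}=T_{b_{\xi,H}}T_{1/\Theta}f$, we obtain
\begin{equation}\label{eq:rep}
T_mf=\int_{\fa^*}\int_{B_{2r}}V_m(\xi,H)\,T_{\theta_\xi}u_{\xi,H}\,dH\,d\xi .
\end{equation}
The integral converges absolutely at each point, by (F3).

Next, $e^{2\rho_p(H^+)}\le\sum_we^{2(w\rho_p)(H)}$. Plancherel's theorem on the planes $\fa^*+iw\rho_p$ therefore gives
\begin{equation}\label{eq:J}
\int|V_m(\xi,H)|^2e^{2\rho_p(H^+)}dH\lesssim J(\xi):=\int_{\fa^*}\br{\delta\lambda-\xi}^{-2N_0}\br{\lambda/\mu}^{-2N_0}d\lambda .
\end{equation}
Note that $J(\xi)\lesssim\min(\mu,1/\delta)^l$. We define
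\[
\cG_\delta f(x)^2=t^{-l}\int_{B_{2r}}\int_{\fa^*}|u_{\xi,H}(x)|^2e^{-2\rho_p(H^+)}d\xi\,dH .
\]

\medskip
\textbf{Step III: The three estimates.}
(a) Cover $B_{2r}$ by $O((r/t)^l)$ cubes $P$ of side $t$, with centres $H_P$. Let $b_P(\lambda)$ be the function $(\xi,H)\mapsto t^{-l/2}b_{\xi,H}(\lambda)$, viewed as an element of $L^2(\fa^*\times P)$. Then $b_P$ is uniformly bounded on $\fa^*$ and has type $\conv(WH_P)+B_{Ct}$. Put
\[
G_P(x)=e^{-\rho_p(H_P^+)}\,\|T_{b_P}T_{1/\Theta}f(x)\|_{L^2(\fa^*\times P)} .
\]
By \eqref{eq:p2} and \eqref{eq:Th}, $\|G_P\|_{(p)}\lesssim\|f\|_{(p)}$. Also $\|\cG_\delta f\|_{L^2(X_z)}^2\lesssim\sum_P\|G_P\|_{L^2(X_z)}^2$. If $p\ge2$, apply Minkowski's inequality in $\ell^{p/2}(Z)$. If $p\le2$, use $(\sum_Pa_P)^{p/2}\le\sum_Pa_P^{p/2}$. In both cases we get (a).

(b) By \eqref{eq:rep}, $T_mf=\int T_{\theta_\xi}U_\xi\,d\xi$ with $U_\xi=\int V_m(\xi,H)u_{\xi,H}\,dH$. Since $\theta_\xi$ has type $2\epsilon\delta<\delta$, on $Q$ we may replace $U_\xi$ by $1_{Q^*}U_\xi$. Since $\int\theta_\xi^2\,d\xi\le1$, (F1) gives
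\[
\|T_mf\|_{L^2(Q)}^2\le\int\|U_\xi\|_{L^2(Q^*)}^2\,d\xi .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:J}, the right side is $\lesssim t^l\sup J\cdot\|\cG_\delta f\|_{L^2(Q^*)}^2$. This is (b).

(c) Take $\delta=t$ and write $\nu=\nu_q$. Lemma \ref{lem:cluster} and \eqref{eq:J} give
\[
\|T_{\theta_\xi}\|_{2\to q}\lesssim t^{-l/2-\nu}\br\xi^{\nu},\qquad\int\br\xi^{2\nu}J(\xi)\,d\xi\lesssim\mu^l(t\mu)^{2\nu}.
\]
Apply the Cauchy--Schwarz inequality in both variables in \eqref{eq:rep}. For all $m\in\cM(r,\mu)$,
\[
|T_mf(x)|^2\lesssim\mu^l(t\mu)^{2\nu}\int_{\fa^*}\int_{B_{2r}}\br\xi^{-2\nu}e^{-2\rho_p(H^+)}|T_{\theta_\xi}u_{\xi,H}(x)|^2dH\,d\xi .
\]
The right side does not depend on $m$. Take its $L^{q/2}(X_z)$ norm by Minkowski's inequality, and use $\|T_{\theta_\xi}u\|_{L^q(X_z)}\le\|T_{\theta_\xi}\|_{2\to q}\|u\|_{L^2(B(z,2t))}$. The result is $O(\mu^{l+2\nu}\|\cG_tf\|^2_{L^2(B(z,2t))})$. Since $\frac l2+\nu=d(\frac12-\frac1q)$, this is (c). \qed

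\subsection{Real hyperbolic spaces}\label{sec:hyp}
Normalize the curvature to be $-1$, so that $\rho=\frac{d-1}2$. Put $D=\sqrt{-\cL-\rho^2}$ on $\X$, and let $D_0$ be the square root of the positive Laplacian on $\R^d$. Let $p>2$ and $\gamma>\max(0,dv-\frac12)$. The Euclidean local smoothing estimate \cite{GWZ,OA}, in the form it takes after the usual interpolation and rescaling, is
\begin{equation}\label{eq:LSE}
\int_0^1\|\cos(uD_0)F\|_p^p\,du\lesssim\|F\|_{W^{\gamma,p}(\R^d)}^p .
\end{equation}
Wang and Yan \cite[Corollary 1.3]{WY} deduce from it that, for all $T\ge0$,
\begin{equation}\label{eq:LSH}
\int_T^{T+1}\|\cos(uD)g\|_p^p\,du\lesssim e^{p\rho_pT}\|(-\cL)^{\gamma/2}g\|_p^p .
\end{equation}
We also use their Proposition 3.1. In upper half-space coordinates $(y,X)$, for $g\in C_c^\infty(\X)$,
\begin{equation}\label{eq:rind}
\cos(uD)g(y,X)=X^{\rho}\big[\cos(X\sinh u\,D_0)F\big](y,X\cosh u),\qquad F=X^{-\rho}g .
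\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hyp}}]
Necessity is part of Theorem \ref{thm:nec}. If $p\ge q_0$, then $\kappa=0$ and Theorem \ref{thm:main} applies. So let $2<p<q_0$, which gives $dv<1$. Choose $\gamma$ with $\max(0,dv-\frac12)<\gamma<\min(1,s-\frac12)$. For $g=T_{e_\mu}f$ and $\mu\ge1/t$ we claim that
\begin{equation}\label{eq:avg}
\frac1r\int_0^re^{-p\rho_pu}\|\cos(uD)g\|_p^p\,du\lesssim(t\mu)^{\gamma p}\|f\|_p^p .
\end{equation}
For $r\ge1$ this follows from \eqref{eq:LSH}. Indeed, by the moment inequality and \eqref{eq:ke},
\[
\|(-\cL)^{\gamma/2}g\|_p\lesssim\|g\|_p^{1-\gamma/2}\|\cL g\|_p^{\gamma/2}\lesssim\mu^\gamma\|f\|_p .
\]

Let $r<1$. By homogeneity it suffices to bound the integral over $B(o,1)$ in terms of $\|f\|_{L^p(B(o,4))}$. By finite propagation speed we may multiply $g$ by a fixed cutoff which equals $1$ on $B(o,2)$ and is supported in $B(o,3)$. Apply \eqref{eq:rind}. The map $(u,X)\mapsto(X\sinh u,X\cosh u)$ has Jacobian $X\approx1$. Rescaling \eqref{eq:LSE}, and using $\|F\|_{W^{\gamma,p}}\lesssim\|F\|_p^{1-\gamma}\|F\|_{W^{1,p}}^\gamma$, we obtain the bound
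\[
\frac Cr\int_0^{Cr}\|\cos(uD_0)F\|_p^p\,du\lesssim\|F\|_p^{(1-\gamma)p}\big(\|F\|_p+r\|\nabla F\|_p\big)^{\gamma p}.
\]
By \eqref{eq:ke} this is $\lesssim(r\mu)^{\gamma p}\|f\|_{L^p(B(o,4))}^p$, which proves \eqref{eq:avg}.

If $m=\cF h\in\cM(r,\mu)$, then $T_m=\int_{-r}^rh(u)\cos(uD)\,du$ and $\int|h|^2e^{2\rho_p|u|}du\lesssim\mu$. The inequalities of Cauchy--Schwarz and H\"older give, pointwise,
\[
|T_mg|\lesssim(r\mu)^{1/2}\Big(\frac1r\int_0^re^{-p\rho_pu}|\cos(uD)g|^pdu\Big)^{1/p}.
\]
Hence $\|\Psi_{\tau_{r,\mu}}\|_{p\to p}\lesssim(t\mu)^{1/2+\gamma}(r/t)^{1/2}$. Inserting this in \eqref{eq:sum} gives \eqref{eq:goal} with $\beta'=0$.
\end{proof}

\section{\textbf{$L^2$ boundedness of Calder\'on--Vaillancourt type}}\label{sec:L2}

\begin{proof}[\textbf{Proof of the sufficiency in Theorem \ref{thm:CV}}]
Let $\tau$ be a $\delta$-step symbol with $\|\tau(x,\cdot)\|_{\cZ^s}\le1$. Write $\tau=\tau_{\le1}+\sum_{r>1}\tau_r$. As in \eqref{eq:mr}, $|\tau_{\le1}|\lesssim1$ and $|\tau_r|\lesssim r^{-s}$. So the term of index $r\ge1$ takes values in $Cr^{-s}\cM(r,\infty)$. Apply \eqref{eq:b} and Proposition \ref{prop:G}(a) with $p=2$, $t=1$ and $\mu=\infty$. Since $s>l/2$,
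\[
\|\Psi_\tau\|_{2\to2}\lesssim\delta^{-l/2}\sum_{r\ge1}r^{l/2-s}\lesssim\delta^{-l/2}.
\]
This is \eqref{eq:goal} with $\beta'=l/2<\beta$.
\end{proof}

\section{\textbf{Necessity of the conditions}}\label{sec:nec}

We prove Theorem \ref{thm:nec} and the rest of Theorem \ref{thm:CV}. Let $E=\cH_p^s$, or let $E=\cZ^s$ with $p=2$. Suppose that all symbols in the Banach space $\Lambda^\beta(\X;E)$ give bounded operators on $L^p$. For test functions $f,g$, the functional $\sigma\mapsto\int g\,\Psi_\sigma f$ is continuous by (F3). So the uniform boundedness principle gives
\begin{equation}\label{eq:ub}
\|\Psi_\sigma\|_{p\to p}\lesssim\|\sigma\|_{\Lambda^\beta(\X;E)} .
\end{equation}
We test this on sums of $L$ terms and let $L\to\infty$. The norms are controlled by the following lemma, in which the constants do not depend on the number of terms.

\begin{lemma}\label{lem:norm}
\emph{(i)} Let $m=\sum_{R\ge1}m^R$ be a finite sum of $W$-invariant entire functions. If $|\partial^\alpha m^R|\le R^{|\alpha|-s}\br\lambda^{-|\alpha|}$ on $S_p$ for $|\alpha|\le[s]+1$, then $\|m\|_{\cH_p^s}\lesssim1$.

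\emph{(ii)} Let $\sigma=\sum_{\mu\ge1}\sigma^\mu$ be a finite sum. If $\|\partial_Y^\gamma\sigma^\mu(g\exp Y)\|_E\le\mu^{|\gamma|-\beta}$ for $g\in G$, $Y\in[-1,1]^d$ and $|\gamma|\le[\beta]+1$, then $\|\sigma\|_{\Lambda^\beta(\X;E)}\lesssim1$.
\end{lemma}

\begin{proof}
For (i), sum the bounds $|\Delta_\xi^Mm^R(\lambda)|\lesssim R^{-s}\min(1,R|\xi|/\br\lambda)^M$ over $R$. For (ii), let $P$ be the sum of the Taylor polynomials of degree $[\beta]$ of the terms with $\mu\le1/\mathrm{side}(I)$.
\end{proof}

\subsection{The condition $s>dv$}
We use radial multipliers, so by duality we may assume $p<2$. Suppose that $s\le dv$. Let $R$ be large and fixed, $R_k=R^k$, and $\mu\ge R_L$. Put
\[
m(\lambda)=\sum_{k=1}^LR_k^{-s}e^{-(1+iR_k)\lambda\cdot\lambda/\mu^2},
\]
where $\lambda\cdot\lambda$ is the complex bilinear form. On $S_p$ each exponential is $O(e^{-|\Re\lambda|^2/2\mu^2})$, because $R_k\le\mu$. Its derivatives of order $\alpha$ are therefore $O(R_k^{|\alpha|}\br\lambda^{-|\alpha|})$. By Lemma \ref{lem:norm}, $\|m\|_{\cH_p^s}\lesssim1$.

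For $\Re z>0$ let $h_z$ be the kernel of $e^{-z\lambda\cdot\lambda}$. For $z>0$ it is $e^{z|\rho|^2}$ times the heat kernel. Thus $\|h_{1/\mu^2}\|_1\lesssim1$ and $\|h_{1/\mu^2}\|_2\lesssim\mu^{d/2}$, so $\|h_{1/\mu^2}\|_p\lesssim\mu^{d/p'}$. As $\mu\to\infty$,
\[
\mu^{-d}h_{z/\mu^2}(\exp(Y/\mu))\longrightarrow(4\pi z)^{-d/2}e^{-|Y|^2/4z}.
\]
For real $z$ this is the short time asymptotics of the heat kernel. For complex $z$ it follows from Vitali's theorem, since $|h_z|\le h_{\Re z}(o)$. Apply \eqref{eq:ub} to $T_mh_{1/\mu^2}$ and use Fatou's lemma. With $z_k=2+iR_k$ we get
\[
\int_{\R^d}\Big|\sum_{k=1}^LR_k^{-s}z_k^{-d/2}e^{-|Y|^2/4z_k}\Big|^pdY\lesssim1 .
\]
The $k$th term has modulus $R_k^{-s}|z_k|^{-d/2}e^{-|Y|^2/2|z_k|^2}$. If $R$ is large, then on $R_k\le|Y|\le2R_k$ this exceeds twice the sum of the moduli of the other terms. So the integral is $\gtrsim\sum_kR_k^{d-p(s+d/2)}\ge L$, a contradiction.

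\subsection{The condition $s>l/p_*$}\hfil

\textbf{Step I: Transference to $\fa$.}
Put $\eta=(\frac2p-1)\rho$. Let $h\in C_c^\infty(\fa\times\fa)$ be $W$-invariant in the second variable, and set
\[
\sigma(x,\cdot)=\cF[h(A(x),\cdot)],\qquad\cT F(H)=\int_\fa e^{-\eta(H')}h(H,H')F(H-H')\,dH' .
\]
For $F\in C_c^\infty(\fa)$ and $U\subset N$ of finite measure, let $f(n\exp H)=1_U(n)e^{2\rho(H)/p}F(H)$. Then $\|f\|_p^p=|U|\,\|F\|_p^p$. By (F2) and (F4) there is a compact set $U_0\subset N$, independent of $U$, such that
\[
\Psi_\sigma f(n\exp H)=e^{2\rho(H)/p}\,\cT F(H)\qquad\text{whenever }nU_0\subset U .
\]
Since $N$ is amenable, we can choose $U$ so that the measure of the set of such $n$ is an arbitrarily large proportion of $|U|$. Hence $\|\cT\|_{p\to p}\le\|\Psi_\sigma\|_{p\to p}$.

\medskip
\textbf{Step II: The symbols.}
Identify $\fa$ isometrically with $\R^l$. Take a small closed cube $J$, with sides parallel to the axes, inside $\fa^+$ if $p\ge2$ and inside $-\fa^+$ if $p<2$. Then $-\eta(H)=\rho_p(H^+)$ on the cone over $J$. The sets $J_k=\Z^l\cap2^kJ$ are disjoint, and they have about $2^{kl}$ points for $k\ge k_0$.

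Let $c_{a,j}$, for $a\in\Z^l$ and $j\in\bigcup_{k_0\le k\le L}J_k$, be finitely many nonzero numbers, the rest being zero. Assume that
\begin{equation}\label{eq:coef}
P_{a,k}(\lambda)=\sum_{j\in J_k}c_{a,j}e^{-i\lambda(j)}\quad\text{satisfies}\quad\sup_{\fa^*}|P_{a,k}|\lesssim2^{-ks}.
\end{equation}
Fix a nonzero radial $\zeta\ge0$ in $C_c^\infty(B_{1/8})$, and let
\[
h(H,H')=\sum_{w\in W}\sum_{a,j}c_{a,j}\,e^{\eta(j)}\zeta(H-a)\zeta(wH'-j).
\]
The corresponding symbol is
\[
\sigma(x,\lambda)=\cF\zeta(\lambda)\sum_a\zeta(A(x)-a)\sum_{w,k}P_{a,k}(w\lambda+i\eta).
\]
Let $y\in\conv(W\rho_p)$ and $\xi\in\fa^*$. Then $(y+\eta)(j)\le0$ on $J_k$, so $z\mapsto P_{a,k}(\xi+z(y+\eta))$ is bounded for $\Im z\ge0$. The maximum principle and Bernstein's inequality give $|\partial^\alpha P_{a,k}(\lambda+i\eta)|\lesssim2^{k(|\alpha|-s)}$ on $S_p$. The function $\cF\zeta$ decreases rapidly on $S_p$, with all its derivatives. The $Y$-derivatives of $A(g\exp Y)$ of positive order are bounded uniformly in $g$, because $A(n\exp(H)k\exp Y)=H+A(k\exp Y)$. By Lemma \ref{lem:norm}, $\|\sigma\|_{\Lambda^\beta(\X;\cH_p^s)}\lesssim1$. Since $\cH_2^s\subset\cZ^s$, this covers $E=\cZ^s$ too. Thus $\|\cT\|_{p\to p}\lesssim1$.

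\medskip
\textbf{Step III: The lower bounds.}
Write $\cT=\sum_w\cT_w$ according to the sum defining $h$. Take $\zeta_1\in C_c^\infty(B_{1/2})$ with $0\le\zeta_1\le1$ and $\zeta_1=1$ on $B_{1/4}$. For a finitely supported sequence $u$ on $\Z^l$ let $F=\sum_bu(b)\zeta_1(\cdot-b)$. Then, with a constant $c>0$,
\[
\cT_1F(H)=c\sum_a\zeta(H-a)\sum_jc_{a,j}u(a-j).
\]

Let $p\le2$. Take $c_{a,j}=2^{-ks}$ if $a=j\in J_k$, and $c_{a,j}=0$ otherwise. Let $u$ be the indicator of $\{0\}$. All the $\cT_wF$ are nonnegative, so $\sum_{k_0\le k\le L}2^{k(l-sp)}\lesssim\|\cT F\|_p^p\lesssim1$. This forces $s>l/p$.

Let $p>2$. Take $u(b)=e^{i\pi\sqrt2|b|^2}$ for $|b|\le C2^L$, with $C$ large, and $u(b)=0$ otherwise. Put
\[
c_{a,j}=2^{-k(s+l/2)}\,\overline{u(a-j)}\qquad(|a|\le2^L,\ j\in J_k).
\]
Hardy and Littlewood \cite{HL} proved that $\sum_{j=1}^ne^{i\pi\sqrt2j^2+i\lambda j}=O(\sqrt n)$ uniformly in $\lambda\in\R$. Applying this in each coordinate gives \eqref{eq:coef}. If $s\le l/2$, then $\cT_1F\gtrsim L-k_0$ on a set of measure about $2^{Ll}$. For $w\ne1$ we have $\rho_p(j)-\rho_p(w^{-1}j)\gtrsim|j|$ on the cone over $J$. Hence
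\[
|\cT_wF|\lesssim\sum_je^{\rho_p(w^{-1}j)-\rho_p(j)}\lesssim1 .
\]
Since $\|F\|_p^p\approx2^{Ll}$, this contradicts $\|\cT\|_{p\to p}\lesssim1$ for large $L$. So $s>l/2$.

\subsection{The conditions on $\beta$}
Let $p\le2$. It remains to show that $s+\beta>dv+l/2$ if $E=\cH_p^s$, and that $\beta>l/2$ if $E=\cZ^s$. Suppose not.

The function $\varphi\,\bc_\infty$ is a nonzero element of $L^2(\fa^*)$. So there is $\chi_1\in\cF(C_c^\infty(\fa))$ with $\int\chi_1\varphi\,\bc_\infty\,d\lambda=1$. Put
\[
m_{\mu,H}(\lambda)=\sum_{w\in W}\chi_1(w\lambda/\mu)e^{-i(w\lambda)(H)},\qquad f_\mu=\mu^{-d/p'}k_{\varphi(\cdot/\mu)} .
\]
As in \eqref{eq:ke}, $|f_\mu|\lesssim\mu^{d/p}1_{B(o,1/\mu)}$. By $W$-invariance,
\[
T_{m_{\mu,H}}f_\mu(\exp H)=|W|\mu^{-d/p'}\int(\chi_1\varphi)(\lambda/\mu)e^{-i\lambda(H)}\phi_\lambda(\exp H)|\bc(\lambda)|^{-2}d\lambda .
\]
Insert \eqref{eq:HC} and replace $\lambda$ by $\mu\lambda$. By \eqref{eq:cinf} and (F1), the amplitudes $\mu^{-(d-l)/2}(\chi_1\varphi)(\lambda)\bc(-\mu w\lambda)^{-1}$ converge in $L^1$. The main terms with $w\ne1$ contain the factor $e^{i\mu\lambda(w^{-1}H-H)}$, so they tend to $0$ by the Riemann--Lebesgue lemma. Since $\frac{d+l}2-\frac d{p'}=dv+\frac l2$, we get
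\[
T_{m_{\mu,H}}f_\mu(\exp H)=|W|\mu^{dv+l/2}e^{-\rho(H)}\Big(1+O\big(\sup_\lambda|\mathcal E(\lambda,H)|\big)+o(1)\Big)
\]
as $\mu\to\infty$, locally uniformly in $H\in\fa^+$. Fix a closed ball $U\subset\fa^+$ so far from the walls that the $O$-term is at most $\frac14$ on $U$. Take $\zeta\in C_c^\infty(\fa^+)$ equal to $1$ on $U$, and define
\[
\sigma^\mu(x,\cdot)=\mu^{-dv-l/2}\zeta(x^+)\,m_{\mu,x^+} .
\]
There is $c>0$ such that $\Re\Psi_{\sigma^\mu}f_\mu\ge c$ on $\{x:x^+\in U\}$ for all large $\mu$.

The map $x\mapsto x^+$ is smooth on the compact support of $\zeta(x^+)$. Hence, on $S_p$,
\[
|\partial_Y^\gamma\partial_\lambda^\alpha\sigma^\mu(g\exp Y,\lambda)|\lesssim\mu^{|\gamma|-dv-l/2}\br{\lambda/\mu}^{-|\alpha|}.
\]
Since $\br{\lambda/\mu}^{-1}\le\mu\br\lambda^{-1}$, the $\cH_p^s$ norm of $\partial_Y^\gamma\sigma^\mu$ is $O(\mu^{|\gamma|+s-dv-l/2})$. When $p=2$, its $\cZ^s$ norm is $O(\mu^{|\gamma|-l/2})$. By our assumption, $\|\partial_Y^\gamma\sigma^\mu\|_E\lesssim\mu^{|\gamma|-\beta}$ in both cases. By Lemma \ref{lem:norm}, $\sigma=\sum_{k=1}^L\sigma^{\mu_k}$ has norm $O(1)$ for any $\mu_1<\dots<\mu_L$.

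Finally, $\Psi_{\sigma^\mu}f_{\mu'}\to0$ uniformly when one of $\mu,\mu'$ is fixed and the other tends to infinity. For $\mu\to\infty$ this follows from $\sup|\sigma^\mu|\to0$ and (F3). For $\mu'\to\infty$ it holds because $\Psi_{\sigma^\mu}$ has a bounded kernel and $\|f_{\mu'}\|_1\to0$. So if the $\mu_k$ increase fast enough, $f=\sum_kf_{\mu_k}$ satisfies $\Re\Psi_\sigma f\ge cL/2$ on $\{x:x^+\in U\}$. On the other hand, the pointwise bound on $f_\mu$ gives $\|f\|_p^p\lesssim L$. Then \eqref{eq:ub} gives $L\lesssim L^{1/p}$, which fails for large $L$. This completes the proofs of Theorems \ref{thm:nec} and \ref{thm:CV}. \qed

\section{\textbf{Open problem}}

One region is not decided here. It consists of the cases in which $p>2$, the space $\X$ is not real hyperbolic, and \eqref{eq:c1} holds while \eqref{eq:c2} fails. This can happen only when $\beta<\kappa$. Theorem \ref{thm:hyp} shows that \eqref{eq:c2} is not always necessary for $p>2$. Its proof suggests that the answer in this region depends on square function estimates of local smoothing type on $\X$.

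\end{document}
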